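\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\GH}{{\Gamma\backslash\mathbb H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Smoothing Heegner points in the hyperbolic circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petridis and Risager improved Selberg's bound in the hyperbolic circle problem on average over Heegner points of large discriminant. We give a short proof of their theorem, with a better exponent. The proof smooths the Heegner points and compares their average directly with the local average. The triangle inequality and Cauchy--Schwarz then replace the estimates for sup-norms, derivatives and triple products of eigenfunctions.
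\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ act on the upper half-plane $\HH$, with hyperbolic distance $d$ and area $\mu$, and put $u(z,w)=\sinh^2(d(z,w)/2)$. The counting function of the hyperbolic circle problem is
\[
N(z,w,X)=\#\{\gamma\in\Gamma;\ 4u(\gamma z,w)+2\le X\}
=\#\{\gamma\in\Gamma;\ 2\cosh d(\gamma z,w)\le X\}.
\]
Its main term is $\pi X/\mathrm{vol}(\GH)=3X$. On the diagonal the remainder
\[
R(z,X)=N(z,z,X)-3X
\]
is a $\Gamma$-invariant function of $z$. Selberg's classical estimate is
\begin{equation}\label{selberg}
R(z,X)=O_K(X^{2/3})
\end{equation}
for $z$ in a compact set $K\subset\GH$, see \cite[Thm.~12.1]{Iw}, and Remark \ref{uniform} for the uniformity in $z$. Petridis and Risager \cite[Thm.~1.1]{PR1} proved that
\begin{equation}\label{local}
\int_\GH f(z)R(z,X)\,d\mu(z)=O_{f,\e}(X^{7/12+\e})
\end{equation}
for every smooth, compactly supported $f\ge0$ on $\GH$. Both estimates hold trivially for $0<X<2$, where $N=0$.

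For a fundamental discriminant $D<0$, let $\Lambda_D$ be the set of Heegner points $(-b+i\sqrt{\abs D})/2a$, one for each class of positive definite integral forms $ax^2+bxy+cy^2$ of discriminant $D$. Their number satisfies Siegel's ineffective bound
\begin{equation}\label{siegel}
h(D)\gg_\e\abs D^{1/2-\e},
\end{equation}
and by Duke's theorem \cite{Du} they equidistribute in $\GH$. We consider the discrete analogue of \eqref{local},
\[
S_f(X,D)=\frac1{h(D)}\sum_{z\in\Lambda_D}f(z)R(z,X).
\]
The main result of \cite{PR2} is the following.

\begin{theorem}[Petridis--Risager]\label{main}
Suppose that $f\ge 0$ is smooth and has compact support in $\GH$. For all $X\ge2$ and all fundamental discriminants $D<0$,
\[
S_f(X,D)=O_{f,\e}\bigl(X^{7/12+\e}+X^{4/5+\e}\abs D^{-4/165+\e}\bigr).
\]
\end{theorem}

We deduce it from a stronger estimate.

\begin{theorem}\label{strong}
Under the same hypotheses,
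\[
S_f(X,D)=O_{f,\e}\bigl(X^{7/12+\e}+X^{5/6+\e}\abs D^{-1/24+\e}\bigr).
\]
\end{theorem}

\begin{remark}
Theorem \ref{strong} improves on \eqref{selberg} once $\abs D\ge X^{4+\e}$, and it gives $O(X^{7/12+\e})$ once $\abs D\ge X^6$. For Theorem \ref{main} the corresponding ranges are $\abs D\ge X^{11/2+\e}$ and $\abs D\ge X^{143/16}$.
\end{remark}

Let $u_j$, $j\ge1$, be an orthonormal basis of Hecke--Maa{\ss} cusp forms for $\Gamma$, with eigenvalues $1/4+t_j^2$, $t_j>0$. Let $E(z,s)$ be the Eisenstein series and $\chi_D$ the quadratic character attached to $D$. More can be said if one assumes two conjectures:
\begin{itemize}
\item[(L)] The Lindel\"of bounds $L(u_j\times\chi_D,1/2)\ll(\abs Dt_j)^\e$ and $L(1/2+it,\chi_D)\ll(\abs D(1+\abs t))^\e$.
\item[(S)] The bound $\sum_{t_j\le T}X^{it_j}\ll X^\e T^{1+\e}$ for $X>2$ and $T\ge1$.
\end{itemize}

\begin{theorem}\label{conditional}
If \textup{(L)} and \textup{(S)} hold, then for $f$, $X$, $D$ as above,
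\[
S_f(X,D)=O_{f,\e}\bigl(X^{1/2+\e}+X^{5/6+\e}\abs D^{-1/8+\e}\bigr).
\]
\end{theorem}

This implies the conditional theorem of \cite{PR2}, which assumes the sup-norm conjecture as well.

The proof in \cite{PR2} expands the counting function by the pre-trace formula, and then proves equidistribution of $\Lambda_D$ against each of the functions $f\abs{u_j}^2$ and $f\abs{E(\cdot,1/2+it)}^2$. This requires an averaged form of the Iwaniec--Sarnak sup-norm bound, Young's sup-norm bound for Eisenstein series, estimates for eigenfunctions of weight $k$, and uniform bounds for triple products. Alsina and Chatzakos \cite{AC} extended the result to compact arithmetic surfaces.

We use none of these four ingredients. If the center $z$ moves by $\delta$, then every distance $d(\gamma z,z)$ changes by at most $2\delta$. So, at a cost of $O(\delta X)$, we may spread each Heegner point over a disc of radius $\delta$. The resulting density is close to a constant in $L^2$. The constant is handled by \eqref{local}, and the difference by Cauchy--Schwarz and \eqref{selberg}.

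\begin{remark}
Besides classical facts, we quote the local average \eqref{local}, and the period formulas and cubic moment stated in Section \ref{weyl}. These are external inputs in \cite{PR2} too, where \eqref{local} enters in the form of \cite[Lemmata 6.1--6.3]{PR1}. No result of \cite{PR2} is assumed.

The individual devices are known. The use of H\"older's inequality in Lemma \ref{weylsums} is due to Young \cite[Sec.~2]{Yo} and also appears in \cite[Lemma 2.2]{PR2}. Proposition \ref{variance} is a smooth version of the variance computations of Humphries \cite{Hu1} and Humphries--Radziwi{\l}{\l} \cite{HR}, and Humphries \cite{Hu2} uses a similar smoothing for Lipschitz test functions. Absorbing a small displacement into the radius is standard in lattice point counting, see e.g.\ \cite{EM}, and in \cite{PR1,PR2} it serves to smooth the kernel. Our contribution is to displace both arguments of $N$ together. This keeps us on the diagonal, where \eqref{local} applies, and moves the smoothing onto the Heegner points.
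\end{remark}

\section{Weyl sums over Heegner points}\label{weyl}

Put
\[
W_j=\sum_{z\in\Lambda_D}u_j(z),\qquad W(t)=\sum_{z\in\Lambda_D}E(z,1/2+it).
\]
The Waldspurger--Zhang formula and its classical analogue for Eisenstein series, see \cite[Eqs.~(2.2), (2.3)]{Yo}, give
\begin{equation}\label{period}
\begin{split}
\abs{W_j}^2&\ll\abs D^{1/2}\,\frac{L(u_j\times\chi_D,1/2)L(u_j,1/2)}{L(\mathrm{sym}^2u_j,1)},\\
\abs{W(t)}^2&\ll\abs D^{1/2}\,\frac{\abs{L(1/2+it,\chi_D)}^2\abs{\zeta(1/2+it)}^2}{\abs{\zeta(1+2it)}^2},
\end{split}
\end{equation}
with absolute constants. The central values are non-negative \cite{Gu}. For the denominators we have $L(\mathrm{sym}^2u_j,1)\gg_\e t_j^{-\e}$ by \cite{HL}, and the classical bound $\abs{\zeta(1+2it)}\gg_\e(1+\abs t)^{-\e}$. For the numerators we use the cubic moment.

\begin{theorem}\label{cubic}
If $D$ is a fundamental discriminant or $D=1$, and $T\ge1$, then
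\[
\sum_{t_j\le T}L(u_j\times\chi_D,1/2)^3+\int_{-T}^T\abs{L(1/2+it,\chi_D)}^6\,dt\ll_\e(\abs DT^2)^{1+\e}.
\]
\end{theorem}

For odd $D$ this is Young's theorem \cite[Thm.~1.1]{Yo}, summed over unit intervals. The case $D=1$ goes back to Ivi\'c \cite{Iv} and Weyl's bound for $\zeta$. The extension to even $D$ is in \cite[App.~A]{AD}; see also \cite[Thm.~4.1]{AW} for the sum and \cite[Thm.~1.1]{PY} for the integral.

\begin{lem}\label{weylsums}
For $T\ge1$,
\[
\frac1{h(D)^2}\Bigl(\sum_{t_j\le T}\abs{W_j}^2+\int_{-T}^T\abs{W(t)}^2\,dt\Bigr)\ll_\e\abs D^{-1/6+\e}T^{2+\e}.
\]
Under \textup{(L)} the exponent $-1/6$ can be replaced by $-1/2$.
\end{lem}

\begin{proof}
By Weyl's law the sum has $O(T^2)$ terms. We insert \eqref{period}, apply H\"older's inequality with exponents $3,3,3$, and use Theorem \ref{cubic} for $D$ and for $1$. Both the sum and the integral are then
\[
\ll\abs D^{1/2}(\abs DT^2)^{1/3}(T^2)^{1/3}(T^2)^{1/3}(\abs DT)^\e=\abs D^{5/6+\e}T^{2+\e}.
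\]
Under (L) the factor $\abs D^{1/3}$ disappears. Now use \eqref{siegel}.
\end{proof}

\section{Heegner points at small scales}

Fix a smooth function $\kappa\ge0$ with compact support in $(0,1/4)$ and with $4\pi\int\kappa(u)\,du=1$. For $0<\delta\le1$ let $k_\delta(u)=\delta^{-2}\kappa(u/\delta^2)$. The disc $\{w;\ u(z,w)\le U\}$ has area $4\pi U$, and $u\ge d^2/4$. Hence
\begin{equation}\label{mass}
\int_\HH k_\delta(u(z,w))\,d\mu(w)=1,\qquad k_\delta(u(z,w))=0\ \text{ if }d(z,w)>\delta.
\end{equation}
Every solution of $\Delta\phi+(1/4+t^2)\phi=0$ on $\HH$ satisfies
\begin{equation}\label{eigen}
\int_\HH k_\delta(u(z,w))\phi(w)\,d\mu(w)=\widehat k_\delta(t)\phi(z),
\end{equation}
where $\widehat k_\delta$ is the Selberg--Harish-Chandra transform, see \cite[Sec.~1.8]{Iw}.

\begin{lem}\label{decay}
For real $t$ we have $\widehat k_\delta(t)\ll\min(1,(\delta t)^{-2})$.
\end{lem}

\begin{proof}
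In \eqref{eigen} take $z=i$ and $\phi(w)=(\Im w)^{1/2+it}$. Then $\abs{\phi}\le e^{1/2}$ on the support of the integrand, which gives the first bound. For the second, multiply by $1/4+t^2$ and move $\Delta$ from $\phi$ to the kernel by Green's formula. On functions of $u$ the Laplacian acts as $u(u+1)\partial_u^2+(2u+1)\partial_u$, so
\[
(1/4+t^2)\abs{\widehat k_\delta(t)}\ll\int_0^{\delta^2}\bigl(u\abs{k_\delta''(u)}+\abs{k_\delta'(u)}\bigr)\,du\ll\delta^{-2}.\qedhere
\]
\end{proof}

We define the density of Heegner points at scale $\delta$ by
\[
\rho(w)=\frac1{h(D)}\sum_{z\in\Lambda_D}\sum_{\gamma\in\Gamma}k_\delta(u(z,\gamma w)).
\]
It is smooth and compactly supported on $\GH$. For any locally integrable $\Gamma$-invariant function $F$, unfolding gives
\begin{equation}\label{unfold}
\int_\GH F\rho\,d\mu=\frac1{h(D)}\sum_{z\in\Lambda_D}\int_\HH k_\delta(u(z,w))F(w)\,d\mu(w).
\end{equation}

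\begin{prop}\label{variance}
In $L^2(\GH)$ we have
\[
\norm{\rho-3/\pi}_2\ll_\e\delta^{-1-\e}\abs D^{-1/12+\e}.
\]
Under \textup{(L)} the exponent $-1/12$ can be replaced by $-1/4$.
\end{prop}

\begin{proof}
Taking $F=1$ in \eqref{unfold} shows that $\rho$ has mean value $3/\pi$. Taking $F=u_j$ and $F=E(\cdot,1/2+it)$, and using \eqref{eigen}, gives its other spectral coefficients. By Parseval's identity,
\[
\norm{\rho-3/\pi}_2^2=\frac1{h(D)^2}\Bigl(\sum_{j\ge1}\abs{\widehat k_\delta(t_j)W_j}^2+\frac1{4\pi}\int_{\mathbb R}\abs{\widehat k_\delta(t)W(t)}^2\,dt\Bigr).
\]
We split the spectrum into the range $\abs t\le1/\delta$ and the ranges $2^{n-1}/\delta<\abs t\le2^n/\delta$, $n\ge1$. By Lemmata \ref{weylsums} and \ref{decay} the right-hand side is
\[
\ll\abs D^{-1/6+\e}\sum_{n\ge0}2^{-4n}(2^n/\delta)^{2+\e}\ll\abs D^{-1/6+\e}\delta^{-2-\e},
\]
with $-1/2$ in place of $-1/6$ under (L).
\end{proof}

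\section{Proofs of the theorems}

From now on implied constants may depend on $f$ and $\e$.

\subsection{Moving the center}
For $X\ge2$ and $0<\delta\le1$ we set
\[
X_\pm=e^{\pm2\delta}X,\qquad I_\pm=\int_\GH f(w)R(w,X_\pm)\rho(w)\,d\mu(w).
\]

\begin{lem}\label{sandwich}
We have $I_--O(\delta X)\le S_f(X,D)\le I_++O(\delta X)$.
\end{lem}

\begin{proof}
Suppose that $d(z,w)\le\delta$. For every $\gamma\in\Gamma$,
\[
\abs{d(\gamma z,z)-d(\gamma w,w)}\le d(\gamma z,\gamma w)+d(z,w)\le2\delta.
\]
Since $\cosh(r+2\delta)\le e^{2\delta}\cosh r$, it follows that
\[
N(w,w,X_-)\le N(z,z,X)\le N(w,w,X_+).
\]
We subtract $3X=3X_\pm+O(\delta X)$ and multiply by $f(z)\ge0$. In the outer terms we then replace $f(z)$ by $f(w)$. This costs $O(\delta X^{2/3})$ by \eqref{selberg}, because $f(z)-f(w)$ is $O(\delta)$ and vanishes unless $w$ lies within distance $1$ of the support of $f$. Thus
\[
f(w)R(w,X_-)-O(\delta X)\le f(z)R(z,X)\le f(w)R(w,X_+)+O(\delta X),
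\]
uniformly in $z$ and $w$. Integrate against $k_\delta(u(z,w))\,d\mu(w)$ and average over $z\in\Lambda_D$. The claim follows from \eqref{mass} and \eqref{unfold}.
\end{proof}

\subsection{Comparing with the local average}

\begin{proof}[Proof of Theorem \ref{strong}]
Write $\rho=3/\pi+(\rho-3/\pi)$. By Cauchy--Schwarz,
\begin{equation}\label{split}
\abs{I_\pm}\le\frac3\pi\Bigl|\int_\GH f(w)R(w,X_\pm)\,d\mu(w)\Bigr|+\norm{fR(\cdot,X_\pm)}_2\,\norm{\rho-3/\pi}_2.
\end{equation}
The first term is $O(X^{7/12+\e})$ by \eqref{local}, and $\norm{fR(\cdot,X_\pm)}_2\ll X^{2/3}$ by \eqref{selberg}. Lemma \ref{sandwich} and Proposition \ref{variance} therefore give
\begin{equation}\label{final}
S_f(X,D)\ll X^{7/12+\e}+\delta X+X^{2/3}\delta^{-1-\e}\abs D^{-1/12+\e}.
\end{equation}
The choice $\delta=X^{-1/6}\abs D^{-1/24}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
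By \eqref{selberg} we also have $S_f(X,D)\ll X^{2/3}$. We combine this with Theorem \ref{strong}, using $\min(A,B)\le A^{1/5}B^{4/5}$:
\[
\min\bigl(X^{2/3},\,X^{5/6+\e}\abs D^{-1/24+\e}\bigr)\le X^{4/5+\e}\abs D^{-1/30+\e}.
\]
Since $1/30>4/165$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conditional}]
Under (S), the estimate \eqref{local} holds with $1/2$ in place of $7/12$, see \cite[Remark 6.4]{PR1}. Hence, under (L) and (S), we obtain \eqref{final} with $1/2$ and $-1/4$ in place of $7/12$ and $-1/12$. Take $\delta=X^{-1/6}\abs D^{-1/8}$.
\end{proof}

Combining Theorem \ref{conditional} with \eqref{selberg} as above gives the conditional bound $O(X^{1/2+\e}+X^{4/5+\e}\abs D^{-1/10+\e})$ of \cite{PR2}.

\begin{remark}
Only the local $L^2$-norm of $R$ appears in the last term of \eqref{split}. Bir\'o \cite{Bi} has shown that this norm is $O(X^{9/14+\e})$. With his theorem and $\delta=X^{-5/28}\abs D^{-1/24}$, the exponent $5/6$ in Theorem \ref{strong} becomes $23/28$.
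\end{remark}

\begin{remark}\label{uniform}
The bound \eqref{selberg} is often stated for fixed $z$, so we recall why its usual proof is uniform for $z\in K$. By monotonicity of $N$ we may assume that $X$ is large. Let $g$ be the Selberg--Harish-Chandra transform of the indicator function of $4u+2\le X$. By \cite[Lemma 2.4]{Ch} we have $g(i/2)=\pi(X-2)$, and for real $t$ we have $g(t)\ll X^{1/2}\log X$ if $\abs t\le1$ and $g(t)\ll X^{1/2}\abs t^{-3/2}$ if $\abs t\ge1$. The point $z$ enters only through the local Weyl law \cite[Prop.~7.2]{Iw},
\[
\sum_{t_j\le T}\abs{u_j(z)}^2+\int_{-T}^T\abs{E(z,1/2+it)}^2\,dt\ll_KT^2\qquad(T\ge1).
\]
With Lemma \ref{decay}, the pre-trace formula \cite[Thm.~7.4]{Iw} for $g\widehat k_\delta$ gives
\[
\int_\HH N(z,w,X)k_\delta(u(z,w))\,d\mu(w)=3X+O_K\bigl(X^{1/2}(\log X+\delta^{-1/2})\bigr).
\]
The left-hand side lies between $N(z,z,e^{-\delta}X)$ and $N(z,z,e^\delta X)$. Applying this at $e^{\pm\delta}X$, with $\delta=X^{-1/3}$, yields \eqref{selberg}.
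\end{remark}

\end{document}
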